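\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\al{\alpha}
\def\ep{\varepsilon}
\def\Om{\Omega}
\def\PP{\mathbb{P}}
\def\LL{\mathcal{L}}
\def\DD{\mathcal{D}}
\def\VV{\mathcal{V}}
\def\GG{\mathcal{G}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand\nl[2]{\|#2\|_{L^{#1}}}
\newcommand\nh[2]{\|#2\|_{H^{#1}}}
\newcommand\lip[1]{\|\nabla #1\|_{L^{\infty}}}

\begin{document}
\title[Second grade fluids: critical norms and large data]{The Navier-Stokes limit of second grade fluids: critical norms and large data}
\author{Claude}
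\date{Autonomous unpublished manuscript}

\begin{abstract}
We study second grade fluids in a bounded three-dimensional domain with no-slip conditions. We prove global existence of strong solutions under smallness conditions in critical norms, for instance when $\nl3{u_0}+\al\nl{3,1}{\Delta u_0}$ is small compared to the viscosity. For data of any size and $\al\to0$, the solutions exist on every compact subinterval of the lifespan of the Navier-Stokes solution, they are global if the latter is global, and they converge at the exact rate $\al$. A blow-up example shows that $L^{3,1}$ cannot be replaced by any $L^{3,q}$ with $q>1$, even for data that are arbitrarily small in $C^1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be a smooth bounded domain of $\R^3$. The velocity of an incompressible second grade fluid filling $\Om$ obeys
\begin{equation}\label{maineq}
\partial_t (u-\al\Delta u)-\nu\Delta u +u\cdot\nabla(u-\al\Delta u)+\sum_j(u-\al\Delta u)_j\nabla u_j=-\nabla P, \qquad \dive u=0,
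\end{equation}
where $\nu>0$ is the viscosity and $\al>0$ is a material constant, see \cite{DF}. We add the boundary and initial conditions
\begin{equation}\label{bc}
u|_{\partial\Om}=0,\qquad u|_{t=0}=u_0.
\end{equation}
For $\al=0$ we recover the Navier-Stokes equations
\begin{equation}\label{NS}
\partial_t U-\nu\Delta U+U\cdot\nabla U=-\nabla P,\qquad \dive U=0,\qquad U|_{\partial\Om}=0.
\end{equation}

Problem \eqref{maineq}-\eqref{bc} is locally well-posed in $H^3$ \cite{CO,CG} and in $W^{2,r}$, $r>3$ \cite{BrL}, and small solutions are global. In these results the time of existence and the admissible size of the data depend on $\al$. This is the main obstacle to passing to the limit $\al\to0$ with strong solutions.

Let us review the work on this limit. Iftimie \cite{If} proved weak convergence to a Leray solution of \eqref{NS}, assuming that the solutions exist on a common time interval. Arada \cite{Ar} obtained rates of convergence in dimension two with Navier boundary conditions. For \eqref{maineq}-\eqref{bc} in dimension three, a common interval was found by Busuioc \cite{Bu}. She showed that the $H^3$ solution is global for small $\al$ if $\nl2{u_0}\nh1{u_0}$ is small, and that in general it exists up to a time of order $\nu^3\nh1{u_0}^{-4}$. Recently Tahraoui \cite{Ta} constructed global measure-valued solutions and proved their convergence, along subsequences, to Leray solutions. This requires no smallness, but it does not address the lifespan of strong solutions, for which \cite{Bu} is the best result we know of. For $\nu=0$ and without boundary, Linshiz and Titi \cite{LT} showed that the solutions persist, for small $\al$, as long as the Euler solution stays smooth.

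We answer here three questions left open by \cite{Bu}. First, in which norms must the data be small? We show that critical norms are enough, both below and above the frequency $\al^{-1/2}$. Second, is smallness needed at all as $\al\to0$? It is not: every strong solution of \eqref{NS}, local or global, is a limit of strong solutions of \eqref{maineq}-\eqref{bc}. Third, is it enough that the Reynolds number and the Weissenberg number $\al\lip{u_0}/\nu$ be small? We prove that this is true on bounded sets of a critical space, and false without such a bound.

Several ideas come from earlier work. The condition $\lip u\leq\nu/(2\al)$, under which damping dominates stretching, is the one used in \cite{Bu}. We combine it with a transport formulation as in \cite{BrL,PR}, with Kato's method \cite{Ka,Ca}, and with Shkoller's observation \cite{Sh} that the acceleration solves a Stokes problem without loss of derivatives. Our blow-up example is built from nested vortex rings and solved backward from the singular time, as in the work of C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ} on the Euler equations (see \cite{BC} for a forward construction). The reduction of the velocity to a linear strain goes back to \cite{KS,El}. What we add is a choice of the rings that makes the initial velocity small in $C^1$. For norm inflation in $C^1$ for the Euler equations, see \cite{BoL}.

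The results are stated and discussed in Section \ref{results}. Section \ref{prelim} contains the local theory and the linear estimates. Small data are treated in Section \ref{globalsect}, large data in Section \ref{largesect}, and the blow-up example in Section \ref{blowsect}.

\section{Statement of the results}\label{results}

From now on $0<\al\leq1$. We begin with the result that we improve.

\begin{theorem}[see \cite{Bu}]\label{old}
Let $u_0\in H^3(\Om)$ be divergence free and zero on $\partial\Om$, and let $T_\al$ be the lifespan of the solution of \eqref{maineq}-\eqref{bc}. There is $\ep=\ep(\Om)>0$ such that $T_\al=\infty$ whenever
\begin{equation}\label{oldcond}
\begin{aligned}
\nl2{u_0}\nh1{u_0}&\leq \ep^2\nu^2,&\qquad \nl2{u_0}\nh2{u_0}&\leq \ep^2\nu^2\al^{-\frac12},\\
\nh1{u_0}\nh2{u_0}&\leq\ep^2\nu^2\al^{-1},& \nh3{u_0}&\leq\ep\nu\al^{-\frac54}.
\end{aligned}
\end{equation}
For arbitrary $u_0$ one has $\liminf_{\al\to0}T_\al\geq\ep\nu^3\nh1{u_0}^{-4}$.
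\end{theorem}

For $3<r\leq6$, let $\DD^r$ be the space of divergence free fields in $W^{2,r}(\Om)$ that vanish on $\partial\Om$. A \emph{strong solution} is a solution in $L^\infty_{loc}([0,T);\DD^r)$. Each $u_0\in\DD^r$ has a unique maximal strong solution, whose lifespan we denote by $T_\al$. If $u_0\in H^3$, it is the usual $H^3$ solution and the two lifespans agree (Lemma \ref{local}).

Let $\PP$ be the Leray projector and $A=-\PP\Delta$ the Stokes operator. We fix $p\in(3,\infty)$ and set
\[
\sigma=\frac12-\frac3{2p},\qquad \|f\|_*=\sup_{t>0}t^\sigma\nl p{e^{-tA}f}.
\]
This is the norm of the critical Besov space $B^{-1+3/p}_{p,\infty}$ associated with $A$, and $\|f\|_*\leq C\nl3f$. We also introduce the dimensionless numbers
\[
W=\frac\al\nu\lip{u_0},\qquad K=\frac\al\nu\nl{3,1}{\Delta u_0},
\]
where $L^{3,1}$ is the Lorentz space. Both are invariant under $u_0\mapsto\lambda^{-1}u_0(\lambda\,\cdot)$, which is the scaling of \eqref{maineq} at high frequencies. Stokes regularity and the Sobolev-Lorentz embedding give $W\leq CK$.

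Here is our result for small data.

\begin{theorem}\label{globalthm}
There are $\ep,C_0>0$, depending only on $\Om$ and $p$, such that if $u_0\in\DD^r$ satisfies
\begin{equation}\label{small}
\|u_0\|_*\leq\ep\nu\qquad\text{and}\qquad We^{C_0K}\leq\ep,
\end{equation}
then $T_\al=\infty$ and $\lip{u(t)}\leq\nu/(2\al)$ for all $t$. If moreover $u_0\in H^3$, then $u\in L^\infty(\R_+;H^3)$.
\end{theorem}

The number $K$ may be large in \eqref{small}. When it is small, we get a simpler statement.

\begin{corollary}\label{cor}
There is $\ep=\ep(\Om)>0$ such that the conclusions of Theorem \ref{globalthm} hold for all $u_0\in\DD^r$ with
\begin{equation}\label{small'}
\nl3{u_0}+\al\nl{3,1}{\Delta u_0}\leq\ep\nu .
\end{equation}
\end{corollary}

Up to the value of $\ep$, \eqref{oldcond} implies \eqref{small'}. Indeed, \eqref{oldcond} gives $\nh1{u_0}\leq C\ep\nu\al^{-1/4}$ by interpolation, and
\[
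\nl3{u_0}\leq C\nl2{u_0}^{\frac12}\nh1{u_0}^{\frac12},\qquad \nl{3,1}{\Delta u_0}\leq C\nh1{u_0}^{\frac14}\nh3{u_0}^{\frac34}.
\]
The converse fails. If $\varphi\in C_c^\infty$ is divergence free, small and nonzero, the fields $\frac\nu{\al\lambda}\varphi(\lambda(x-x_0))$ satisfy \eqref{small'} for all large $\lambda$, while their $H^3$ norms tend to infinity.

\medskip

We turn to large data. For $U_0\in\PP L^3(\Om)$, let $U\in C([0,T^*);L^3)$ be the maximal strong solution of \eqref{NS} with datum $U_0$. We call $T>0$ \emph{admissible} if $T<T^*$ or if $T=T^*=\infty$. In the second case $[0,T]$ stands for $\R_+$.

\begin{theorem}\label{large}
Fix $\nu>0$, $U_0\in\PP L^3(\Om)$, an admissible $T$, and $\eta>0$. There are $\delta,\al_0>0$ such that if $\al\leq\al_0$ and $u_0\in\DD^r$ satisfies
\[
\|u_0-U_0\|_*+We^{C_0K}\leq\delta,
\]
then the strong solution of \eqref{maineq}-\eqref{bc} exists on $[0,T]$ and $t^\sigma\nl p{u(t)-U(t)}\leq\eta$ there.
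\end{theorem}

Since $\DD^r$ is dense in $\PP L^3$, and $W,K\to0$ as $\al\to0$ for fixed $u_0$, every $U_0$ can be approximated by such data. If the datum does not depend on $\al$, we can say more.

\begin{theorem}\label{rate}
Fix $\nu>0$ and $u_0=U_0\in\DD^r\setminus\{0\}$. Then
\[
\liminf_{\al\to0}T_\al\geq T^*,
\]
and if $T^*=\infty$ then $T_\al=\infty$ for all small $\al$. For each admissible $T$ there are $c_T,C_T>0$ such that, for all small $\al$,
\[
c_T\al\leq\|u-U\|_{L^\infty(0,T;L^2)}\leq C_T\al,\qquad \|u-U\|_{L^2(0,T;H^1)}\leq C_T\al.
\]
\end{theorem}

Thus the time $\ep\nu^3\nh1{u_0}^{-4}$ of Theorem \ref{old} is replaced by the full Navier-Stokes lifespan. If $T^*<\infty$, then $\nl p{U(t)}$ is unbounded near $T^*$, so uniform $L^p$ estimates cannot go further.

\medskip

It is natural to ask whether the factor $e^{C_0K}$ can be removed from \eqref{small}, or whether $L^{3,1}$ can be replaced by $L^3$. Neither is possible.

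\begin{theorem}\label{blow}
Let $\Om$ be the unit ball. There is $r>3$ with the following property. For all $\al\in(0,1]$, $\nu,T,\delta>0$ and $q>1$ there is $u_0\in\DD^r$ such that
\[
\|u_0\|_{C^1}+\nl{3,q}{\nabla^2u_0}\leq\delta\qquad\text{and}\qquad T_\al=T.
\]
Moreover, $(T-t)\lip{u(t)}$ stays between two positive constants as $t\to T$.
\end{theorem}

We do not claim that this $u_0$ belongs to $H^3$. For $H^3$ data with the same smallness, the proof shows that $\lip{u(t)}$ can become arbitrarily large before time $T$, so the bound in Theorem \ref{globalthm} fails in that class too. We also do not claim that the exponential is the best possible function of $K$ in \eqref{small}.

\section{Preliminary results}\label{prelim}

In Sections \ref{prelim}--\ref{largesect}, the constants $C,c>0$ depend only on $\Om$ and on the exponents involved. We denote by $\VV$ the space of divergence free fields in $H^1_0$, and we set
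\[
J=(1+\al A)^{-1}\PP,\qquad [a,b]=a\cdot\nabla b-b\cdot\nabla a,
\]
\[
\LL_ab=a\cdot\nabla b+\sum_jb_j\nabla a_j=\curl b\times a+\nabla(a\cdot b).
\]

\subsection*{Transport formulation.}
The operator $\LL_a$ maps gradients to gradients. For $a\in\DD^r$ and $b\in L^2$, we understand $\PP\LL_ab$ as the functional $\varphi\mapsto-\int b\cdot[a,\varphi]$ on $\VV$. With $\mu=\nu/\al$ and $v=u+\al Au$, equation \eqref{maineq} becomes
\begin{equation}\label{veq}
\partial_tv+\mu v+\PP\LL_uv=\mu u .
\end{equation}
A strong solution therefore has $\partial_tu\in L^\infty_{loc}(\VV)$, and by interpolation it is continuous in time with values in $C^1(\overline\Om)$.

Let $\phi_{s,t}$ send the position of a particle at time $t$ to its position at time $s$, and put $\Phi_{t,s}f=(D\phi_{s,t})^{\top}f\circ\phi_{s,t}$. The flow preserves volume. Hence $\Phi_{t,s}$ and the push-forward $(\phi_{t,s})_*$ have norm at most $\exp\int_s^t\lip u$ on all Lebesgue and Lorentz spaces.

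\begin{lemma}\label{transport}
Let $u\in L^\infty(0,T;\DD^r)$ and $m,f\in L^\infty(0,T;\PP L^2)$. If $\partial_tm+\mu m+\PP\LL_um=f$, then
\begin{equation}\label{cauchy}
m(t)=e^{-\mu t}\PP\Phi_{t,0}m(0)+\int_0^te^{-\mu(t-s)}\PP\Phi_{t,s}f(s)\,ds.
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi\in C_c^\infty$ be divergence free and let $\varphi(s)=(\phi_{s,t})_*\psi$. Since the flow is of class $W^{2,r}$, we have $\varphi\in L^\infty(\VV)$ and $\partial_s\varphi=-[u,\varphi]\in L^\infty(\PP L^2)$. So $\varphi$ is an admissible test function, and $\frac d{ds}\bigl(e^{\mu s}\int m\cdot\varphi\bigr)=e^{\mu s}\int f\cdot\varphi$. We integrate over $(0,t)$ and change variables.
\end{proof}

The next lemma is essentially known \cite{BrL,CO}. We include a proof because we also need it backward in time, that is, for negative $\nu$.

\begin{lemma}\label{local}
Let $\nu\in\R$ and $u_0\in\DD^r$. There is a unique maximal strong solution. If $T_\al<\infty$, then $\int_0^{T_\al}\lip u=\infty$. If $u_0\in H^3$, then $u\in L^\infty_{loc}([0,T_\al);H^3)$.
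\end{lemma}
\begin{proof}
Let $\bar u\in C([0,T];C^1(\overline\Om)\cap\VV)$. Define $v$ by \eqref{cauchy}, using the flow of $\bar u$, the datum $u_0+\al Au_0$ and $f=\mu\bar u$. For $T$ small in terms of $\|u_0\|_{W^{2,r}}$, $\al$ and $\nu$, the map $\bar u\mapsto Jv$ is continuous from a large ball into itself. It is compact, because $v$ is bounded and weakly equicontinuous in $L^r$ and $J:L^r\to C^1$ is compact. Schauder's theorem gives a solution. By \eqref{cauchy} and Gronwall's lemma, $\nl rv$ stays bounded as long as $\int\lip u$ does. This proves the continuation criterion.

For $a\in\DD^r$ and $d\in H^2\cap\VV$, an integration by parts gives
\begin{equation}\label{comm}
\Bigl|\int(d+\al Ad)\cdot[a,d]\Bigr|\leq C\bigl(\lip a+\nl3{\nabla^2a}\bigr)E(d),\qquad E(d)=\nl2d^2+\al\nl2{\nabla d}^2.
\end{equation}
The difference $d=u-a$ of two solutions satisfies $\frac12\partial_tE(d)+\nu\nl2{\nabla d}^2=\int(d+\al Ad)\cdot[a,d]$, since $[u,d]=[a,d]$. Uniqueness follows.

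Finally, the curl of \eqref{cauchy} reads
\begin{equation}\label{curl}
\curl v(t)=e^{-\mu t}(\phi_{t,0})_*\curl v(0)+\mu\int_0^te^{-\mu(t-s)}(\phi_{t,s})_*\curl u(s)\,ds.
\end{equation}
The div-curl estimate and Stokes regularity give $\nh3u\leq C_\al(\nl2v+\nl2{\curl v})$, which proves the last claim.
\end{proof}

\subsection*{Estimates for the Stokes operator.}
We use three known results. First, for $1<q\leq p$ and $\beta=\frac32(\frac1q-\frac1p)$,
\begin{equation}\label{LpLq}
\nl p{e^{-tA}\PP f}\leq Ct^{-\beta}e^{-ct}\nl qf,\qquad \nl p{e^{-tA}\PP\dive F}\leq Ct^{-\frac12-\beta}\nl qF,
\end{equation}
see \cite{Gi}. Second, by \cite{AG}, if $f$ is continuous, divergence free and zero on $\partial\Om$, then
\begin{equation}\label{AG}
\nl\infty{e^{-tA}f}+\sqrt t\,\lip{e^{-tA}f}\leq C\nl\infty f.
\end{equation}
For the third, we introduce the pointwise quantity
\[
|b|_\al=|b|+\sqrt\al|\nabla b|+\al|\nabla^2b|.
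\]
By \cite{FS}, if $1<q<\infty$, $f\in L^q$, and $k\in W^{1,q}$ has mean zero, the solution of
\begin{equation}\label{stokes}
b-\al\Delta b+\nabla P=f,\qquad\dive b=k,\qquad b|_{\partial\Om}=0
\end{equation}
satisfies
\begin{equation}\label{FS}
\nl q{|b|_\al}\leq C\Bigl(\nl qf+\al\nl q{\nabla k}+\sup_{\nl{q'}{\nabla\zeta}\leq1}\int k\zeta\Bigr).
\end{equation}
In particular $\nl q{|Jf|_\al}\leq C\nl qf$, and by interpolation the same holds in $L^{3,1}$.

We shall use the norms
\[
\|b\|_Y=\sqrt\al\nl\infty b+\al\lip b,\qquad \|f\|_Z=\inf_{f=f_1+f_2}\bigl(\nl{3,1}{f_1}+\al^\sigma\nl p{f_2}\bigr).
\]
The cone property of $\Om$ gives $|F(x)|\leq C\int_{\Om\cap B(x,\sqrt\al)}(|\nabla F|+\al^{-1/2}|F|)|x-y|^{-2}dy$. The function $|y|^{-2}$ lies in $L^{3/2,\infty}$, and its norm in $L^{p'}(B(0,\sqrt\al))$ is $C\al^\sigma$. Taking $F=\sqrt\al\,b$ and $F=\al\nabla b$, we get
\begin{equation}\label{embed}
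\|b\|_Y\leq C\||b|_\al\|_Z.
\end{equation}

\begin{lemma}\label{divlemma}
Let $g\in W^{1,r}_0$ with $\dive g\in W^{1,r}$, let $f\in L^r$, and let $b\in H^1_0$ solve \eqref{stokes} with $k=\dive g$. Then $\|b\|_Y\leq C(\|f\|_Z+\|g-\al\nabla\dive g\|_Z)$.
\end{lemma}
\begin{proof}
For $H\in L^q$, let $k$ solve $\int(k\zeta+\al\nabla k\cdot\nabla\zeta)=-\int H\cdot\nabla\zeta$ for all $\zeta\in W^{1,q'}$. Then $k$ has mean zero, and the classical resolvent estimate for the Neumann Laplacian gives $\al\nl q{\nabla k}\leq C\nl qH$. By the equation for $k$, the supremum in \eqref{FS} is also at most $C\nl qH$. Solving \eqref{stokes} with this $k$ defines a linear map $(f,H)\mapsto(b,\sqrt\al\nabla b,\al\nabla^2b)$ which is bounded on every $L^q$, uniformly in $\al$. It is therefore bounded on $L^{3,1}$ and on $Z$. The choice $H=g-\al\nabla\dive g$ gives $k=\dive g$, and we conclude by \eqref{embed}.
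\end{proof}

For $\nu=1$, the linear part of \eqref{maineq} generates the semigroup $S(t)=e^{-tAJ}$.

\begin{lemma}\label{semigroup}
Let $0<\beta<1$. If $\nl p{e^{-tA}f}\leq t^{-\beta}$ for all $t>0$, then
\[
\nl p{S(t)Jf}+\nl p{S(t)f-e^{-t/\al}f}\leq C(t+\al)^{-\beta}.
\]
\end{lemma}
\begin{proof}
For $n\geq1$ we have $J^nf=\frac1{(n-1)!}\int_0^\infty s^{n-1}e^{-s}e^{-\al sA}f\,ds$, so $\nl p{J^nf}\leq C(\al(n+1))^{-\beta}$. Since $AJ=(1-J)/\al$, we have $S(t)=\sum_{n\geq0}e^{-\tau}\frac{\tau^n}{n!}J^n$ with $\tau=t/\al$. By Jensen's inequality,
\[
\sum_{n\geq0}e^{-\tau}\frac{\tau^n}{n!}(n+1)^{-\beta}\leq\Bigl(\frac{1-e^{-\tau}}\tau\Bigr)^\beta\leq 2(1+\tau)^{-\beta}.\qedhere
\]
\end{proof}

\section{Global existence of solutions}\label{globalsect}

Replacing $u$ by $\nu^{-1}u(t/\nu,x)$, we assume in this section and the next that $\nu=1$. Theorems \ref{globalthm} and \ref{large} both follow from one stability estimate.

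\begin{proposition}\label{stab}
There are $\ep_0,c_0,C_0>0$, depending only on $\Om$ and $p$, with the following property. Let $T\leq\infty$, and let $V$ be a smooth solution of \eqref{NS} on $[0,T]\times\overline\Om$ such that
\begin{equation}\label{hypV}
\nl p{V(t)}\leq\ep_0t^{-\sigma}+M\one_{t\leq T_1},\qquad \|V(t)\|_{C^3}+\|\partial_tV(t)\|_{C^2}\leq \frac{C_V}{1+t}
\end{equation}
with $M,T_1,C_V$ finite. There are $\delta_0,C_1>0$ depending only on $\Om,p,M,T_1$, and $\al_0>0$ depending also on $V$, such that if $\al\leq\al_0$, $u_0\in\DD^r$ and
\[
\delta:=\|u_0-V(0)\|_*+(We^{C_0K})^{c_0}\leq\delta_0,
\]
then $u$ exists on $[0,T]$ and
\[
\al\lip u\leq\tfrac12,\qquad (t+\al)^\sigma\nl p{u(t)-V(t)}\leq C_1\delta+o(1).
\]
Here and in the proof, $o(1)$ tends to $0$ with $\al$, uniformly in $t$ and $u_0$. If $V=0$, all terms $o(1)$ vanish and $\al_0=1$.
\end{proposition}

Theorem \ref{globalthm} is the case $V=0$, $T=\infty$. Its $H^3$ bound follows from \eqref{cauchy} and \eqref{curl}, because $\lip u\leq\mu/2$ and the energy $E(u)$ is nonincreasing.

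We now prove the proposition. Set $d=u-V$ and $y(t)=\|u(t)\|_Y$. We may assume that $W$, $\|d(0)\|_*$, $\ep_0$ and the terms $o(1)$ are at most $1$. The letter $\kappa$ will denote any quantity of the form $C(We^{CK})^c$. Only finitely many of these occur, so $\kappa\leq C\delta$ if in the end we take $C_0$ large and $c_0$ small.

We assume that on some finite interval $[0,T']\subset[0,T]$ the solution exists and
\begin{equation}\label{boot}
\al\lip u\leq\tfrac12,\qquad(t+\al)^\sigma\nl p{d(t)}\leq\ep_0.
\end{equation}
We shall improve both bounds by a factor $2$. By continuity and Lemma \ref{local}, this is enough, provided that \eqref{boot} holds strictly at $t=0$.

\subsection*{Estimates of the initial data.}
Let $b=(1-e^{-\al A})u_0=\int_0^\al e^{-sA}Au_0\,ds$. By \eqref{LpLq}, $\nl3b+\al^\sigma\nl pb\leq CK$. Also $\al^\sigma\nl p{e^{-\al A}u_0}\leq\|d(0)\|_*+o(1)$. Hence $\al^\sigma\nl p{u_0}\leq C(1+K)$, and the Gagliardo-Nirenberg inequality yields
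\[
y(0)\leq W+C\bigl(\al^\sigma\nl p{u_0}\bigr)^{\frac p{p+3}}W^{\frac3{p+3}}\leq\kappa.
\]
By \eqref{AG}, $\sqrt\al\nl\infty b\leq\kappa$. Interpolating with the $L^3$ bound gives $\al^\sigma\nl pb\leq\kappa$, and so
\begin{equation}\label{init}
\al^\sigma\nl p{d(0)}\leq\|d(0)\|_*+\kappa+o(1).
\end{equation}
Thus \eqref{boot} holds strictly at $t=0$ if $\delta_0$ and $\al_0$ are small.

\subsection*{Second order estimates.}
The field $V$ solves \eqref{maineq} with the force $\al f$, where
\begin{equation}\label{force}
f=-\PP(\partial_t\Delta V+\LL_V\Delta V).
\end{equation}
By \eqref{hypV}, $(1+t)\nl pf$ is bounded. Subtracting the two equations, we find for $m=d+\al Ad$
\[
\partial_tm+\al^{-1}m+\PP\LL_um=\al^{-1}d-\PP\bigl(\curl(V-\al\Delta V)\times d\bigr)-\al f.
\]
For $\al\leq\al_0$ the right-hand side is bounded in $L^p$ by $2\al^{-1}\nl pd+\al\nl pf$. We apply Lemma \ref{transport} and write $m=m_1+m_2$, with $m_1=e^{-t/\al}\PP\Phi_{t,0}(\al Au_0)$. The part $m_2$ contains the source term and the rest of the datum, namely $d(0)-\al AV(0)$. By \eqref{boot}, $\Phi_{t,s}$ has norm at most $e^{(t-s)/2\al}$. Moreover $\frac{t+\al}{s+\al}\leq1+\frac{t-s}\al$. Therefore $d=d_1+d_2$, where the fields $d_i=Jm_i$ satisfy
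\begin{gather}
\nl{3,1}{|d_1(t)|_\al}\leq CKe^{-t/2\al},\label{d1}\\
(t+\al)^\sigma\nl p{|d_2(t)|_\al}\leq C\sup_{s\leq t}\,(s+\al)^\sigma\nl p{d(s)}+o(1).\label{d2}
\end{gather}
Together with \eqref{embed} and \eqref{boot}, this gives
\begin{equation}\label{Zu}
y(t)\leq C\||u(t)|_\al\|_Z\leq CKe^{-t/2\al}+C\ep_0+o(1).
\end{equation}

\subsection*{Lipschitz estimates.}
When $K$ is large, \eqref{Zu} is useless for small times. We complement it with the equation for the acceleration. Define $B\in H^1_0$ by
\begin{equation}\label{acc}
\partial_tu+u\cdot\nabla u=\al^{-1}(Ju-u)+B.
\end{equation}
We apply $1-\al\Delta$ and use \eqref{maineq}. The third order terms cancel, and we obtain
\[
B-\al\Delta B+\nabla P=\al\Bigl(\sum_j\Delta u_j\nabla u_j-\Delta u\cdot\nabla u-2\sum_k\partial_ku\cdot\nabla\partial_ku\Bigr),
\]
with $\dive B=\dive(u\cdot\nabla u)=\sum_{i,j}\partial_iu_j\partial_ju_i$. Lemma \ref{divlemma} with $g=u\cdot\nabla u$ gives
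\[
\|B\|_Y\leq C\lip u\,\||u|_\al\|_Z\leq C\al^{-1}(1+Ke^{-t/2\al})\,y.
\]
By \eqref{AG}, $\|Ju\|_Y\leq Cy$. We integrate \eqref{acc} and its gradient along the flow. The commutator contributes $\al\lip u^2\leq y/\al$, so Gronwall's lemma yields
\begin{equation}\label{ygrowth}
y(t)\leq y(0)e^{CK+Ct/\al}\leq\kappa e^{Ct/\al}.
\end{equation}
We combine \eqref{Zu} and \eqref{ygrowth} by means of $\min(a,b)\leq a^\theta b^{1-\theta}$, with $\theta>0$ small. This gives first
\[
\al\lip u\leq y\leq\kappa+C\ep_0+o(1)\leq\tfrac14
\]
if $\ep_0,\delta_0,\al_0$ are small, which improves the first bound in \eqref{boot}. Since $y\leq C(1+K)$, it also gives, for any fixed exponents $a,b>0$,
\begin{equation}\label{layer}
y(t)^a\bigl(Ke^{-t/2\al}\bigr)^b\leq\kappa e^{-ct/\al}.
\end{equation}

\subsection*{$L^p$ estimates.}
Let $F(a,b)_{ik}=a_k(b-\al\Delta b)_i-\al\,\partial_ia\cdot\partial_kb$. The fields $\LL_u(u-\al\Delta u)$ and $\dive F(u,u)$ differ by a gradient. Hence
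\begin{equation}\label{duhamel}
d(t)=S(t)d(0)-\int_0^tS(t-s)J\bigl(\dive F_1+\dive F_2+\al f\bigr)(s)\,ds,
\end{equation}
where $F_1=F(u,d_1)$ and $F_2=F(u,d_2)+F(d,V)$. For a parameter $\lambda\geq1$ we set
\[
\Gamma(t)=e^{\lambda\min(t,T_1)},\qquad X=\sup_{t\leq T'}\frac{(t+\al)^\sigma\nl p{d(t)}}{\Gamma(t)}.
\]

Put $\tilde u=|u|+\sqrt\al|\nabla u|$, so that $|F(u,b)|\leq C\tilde u|b|_\al$ and $\tilde u\leq\al^{-1/2}y$. By \eqref{d1} and \eqref{layer},
\[
\nl3{F_1(t)}\leq\kappa\al^{-1/2}e^{-ct/\al}.
\]
Next, $\tilde u\leq\min(\al^{-1/2}y,|d_1|_\al)+|d_2|_\al+|V|_\al$. The $L^p$ norm of the minimum is at most $C\al^{-\sigma}y^{1-3/p}(Ke^{-t/2\al})^{3/p}\leq\kappa t^{-\sigma}$. Using \eqref{hypV}, \eqref{boot} and \eqref{d2}, we deduce that
\[
\nl p{\tilde u}+\nl p{|V|_\al}\leq\bigl(C\ep_0+\kappa+o(1)\bigr)t^{-\sigma}+CM\one_{t\leq T_1}.
\]
Since $|F(d,V)|\leq C|d||V|_\al+C\sqrt\al|\nabla V|(\tilde u+|V|_\al)$, another use of \eqref{d2} gives
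\[
\nl{p/2}{F_2(t)}\leq C\bigl[(\ep_0+\kappa)t^{-\sigma}+M\one_{t\leq T_1}\bigr]t^{-\sigma}\Gamma(t)X+o(1)t^{-2\sigma}.
\]

We now estimate \eqref{duhamel} with \eqref{LpLq} and Lemma \ref{semigroup}. By \eqref{init}, the $L^p$ norm of the first term is at most $(C\|d(0)\|_*+\kappa+o(1))(t+\al)^{-\sigma}$. The contribution of $F_1$ is at most
\[
\kappa\al^{-1/2}\int_0^t(t-s+\al)^{-\frac12-\sigma}e^{-cs/\al}\,ds\leq\kappa(t+\al)^{-\sigma}.
\]
The other two terms contribute at most $C\int_0^t(t-s+\al)^{\sigma-1}(\nl{p/2}{F_2}+\al\nl pf)\,ds$, and $\al\nl p{f(s)}\leq o(1)s^{-2\sigma}$. As $2\sigma<1$,
\[
(t+\al)^\sigma(t-s+\al)^{\sigma-1}\leq H(t,s):=(t-s)^{2\sigma-1}+s^\sigma(t-s)^{\sigma-1}.
\]
This kernel satisfies
\[
\int_0^tH(t,s)s^{-2\sigma}ds=C,\qquad\int_0^{\min(t,T_1)}H(t,s)s^{-\sigma}\frac{\Gamma(s)}{\Gamma(t)}\,ds\leq C\lambda^{-\sigma}.
\]
For the second bound we may take $t\leq T_1$, because $H$ decreases in $t$, and we use $e^{-\lambda(t-s)}\leq(\lambda(t-s))^{-\sigma}$ for the first term of $H$. Altogether,
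\[
X\leq C\|d(0)\|_*+\kappa+C(\ep_0+\kappa+M\lambda^{-\sigma})X+o(1).
\]
We fix $\ep_0=\ep_0(\Om,p)$ small and $\lambda=\lambda(\Om,p,M)$ large. For small $\delta_0$ we get $X\leq C\delta+o(1)$, so
\[
(t+\al)^\sigma\nl p{d(t)}\leq Ce^{\lambda T_1}\delta+o(1).
\]
This is less than $\ep_0/2$ if $\delta_0$ and $\al_0$ are small. Proposition \ref{stab} and Theorem \ref{globalthm} are proved.

\section{Uniform existence of solutions for large data}\label{largesect}

We use the following classical properties of $U$, see \cite{Gi,He,Te}. It is smooth on $(0,T^*)\times\overline\Om$ and analytic in time with values in $H^1$, and $t^\sigma\nl p{U(t)}\to0$ as $t\to0$. If $T^*<\infty$, then $\nh1{U(t)}$ is unbounded near $T^*$. If $T^*=\infty$, then $U$ and all its derivatives decay exponentially. If $U_0\in H^2\cap\VV$ and $T<T^*$, then $U\in L^\infty(0,T;H^2)\cap L^2(0,T;H^3)$ and $\partial_tU\in L^2(0,T;H^1)$.

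\subsection*{Proof of Theorem \ref{large}.}
For small $\tau>0$, the solution $V=U(\cdot+\tau)$ satisfies \eqref{hypV} on $[0,T]$, with $M$ and $T_1$ independent of $\tau$. Hence $\delta_0$ and $C_1$ do not depend on $\tau$. The properties above also give
\[
\|V(0)-U_0\|_*+\sup_{0<t<T}t^\sigma\nl p{V(t)-U(t)}\to0\qquad\text{as }\tau\to0.
\]
We choose $\tau$ and $\delta$ small in terms of $\delta_0$, $C_1$ and $\eta$, then $\al_0$ small, and apply Proposition \ref{stab}.

\subsection*{Proof of Theorem \ref{rate}.}
For fixed $u_0$, the numbers $W$ and $K$ are $O(\al)$. So the statements on $T_\al$ follow from Theorem \ref{large}.

Let $d=u-U$ and define $f$ by \eqref{force} with $V=U$. For $\varphi\in\VV$,
\begin{equation}\label{fweak}
\langle f,\varphi\rangle=\int\nabla\partial_tU:\nabla\varphi+\int\Delta U\cdot[U,\varphi].
\end{equation}
Thus $\|f\|_{\VV'}\leq C(\nh1{\partial_tU}+\nh2U^2)$, which belongs to $L^2(0,T)$. Testing the equation for $d$ against $d$, we get
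\[
\tfrac12\partial_tE(d)+\nl2{\nabla d}^2=\int(d+\al Ad)\cdot[U,d]-\al\langle f,d\rangle.
\]
By \eqref{comm}, it follows that $\partial_tE(d)+\nl2{\nabla d}^2\leq C\nh3UE(d)+C\al^2\|f\|_{\VV'}^2$. Since $d(0)=0$ and $\nh3U\in L^1(0,T)$, Gronwall's lemma gives the two upper bounds.

Suppose that $\al^{-1}\|d\|_{L^\infty(0,T;L^2)}\to0$ along a sequence $\al\to0$. We have
\[
\partial_t(d-\al\Delta d)-\Delta d+\dive\bigl(F(u,u)-F(U,U)\bigr)+\nabla P=-\al f.
\]
Divide by $\al$ and test against a divergence free field in $C_c^\infty((0,T)\times\Om)$. After integration by parts, the terms on the left that carry a factor $\al$ are $O(\|d\|_{L^2H^1})$, and the others are $O(\al^{-1}\|d\|_{L^\infty L^2})$. Hence $f=0$. Taking $\varphi=U$ in \eqref{fweak}, we see that $\nl2{\nabla U}$ is constant on $(0,T)$, and by analyticity on $(0,T^*)$. Then $T^*=\infty$, and the decay of $U$ forces $u_0=0$. This contradiction proves the lower bound.

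\section{Blow-up of small solutions}\label{blowsect}

We now prove Theorem \ref{blow}. Here $\Om$ is the unit ball, $(h,\vartheta,z)$ are cylindrical coordinates, and $\Sigma=\operatorname{diag}(-1,-1,2)$. Matrices carry the operator norm, and $C,c$ are absolute constants.

All velocities will be axisymmetric without swirl and symmetric with respect to the plane $z=0$. By uniqueness, \eqref{maineq} preserves these symmetries. Such a velocity vanishes at the origin, its gradient there is a multiple of $\Sigma$, and its curl is azimuthal. When an axisymmetric field $\xi=\xi^\vartheta e_\vartheta$ is pushed forward by the flow, $\xi^\vartheta/h$ is constant along trajectories, so the measure $\xi^\vartheta dh\,dz$ is transported.

We reverse time and remove the damping by writing
\[
u(t)=\tau'(t)\,w(\tau(t)),\qquad\tau(t)=\frac{e^{-\mu t}-e^{-\mu T}}{1-e^{-\mu T}},\qquad\mu=\frac\nu\al.
\]
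Thus $\tau(T)=0$ and $\tau(0)=1$. From now on $t\in[0,1]$ is the time variable of $w$. By \eqref{veq} and $\tau''=-\mu\tau'$, the field $\xi=\al^{-1}\curl(w-\al\Delta w)$ satisfies
\begin{equation}\label{xieq}
\partial_t\xi+[w,\xi]=b(t)\curl w,
\end{equation}
where $b=\mu/(\al\tau')$ is bounded. For each small $\ep>0$ and each $N\geq2$, we shall construct an $H^3$ solution $w$ on $[0,1]$ such that:
\begin{itemize}
\item[(a)] $\lip{w(1)}+\nl{3,q}{\nabla^2w(1)}\leq C\ep$;
\item[(b)] $\lip{w(t)}\leq41/t$ for all $t$, and $|\nabla w(t,0)|\geq9/t$ for $1/N\leq t\leq1/2$;
\item[(c)] for an absolute $r\in(3,6]$ and every $t_0>0$, $w$ is bounded in $L^\infty(t_0,1;W^{2,r})$ uniformly in $N$.
\end{itemize}
This implies the theorem. Indeed, by (c) and \eqref{veq}, a subsequence converges in $C([t_0,1];C^1)$ as $N\to\infty$, for every $t_0>0$. The limit gives a strong solution $u$ on $[0,T)$. Its datum $\tau'(0)w(1)$ is as small as we wish by (a), and it blows up at the stated rate by (b).

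\subsection*{The strain of a pair of rings.}
For a compactly supported divergence free field $\xi$, let $\mathcal K\xi=\curl(-\frac{|x|}{8\pi}*\xi)$. Then $-\curl\Delta\mathcal K\xi=\xi$, and the kernel of $\mathcal K$ is homogeneous of degree $0$ and smooth away from the origin. If $\xi=\xi^\vartheta e_\vartheta$ is axisymmetric and odd in $z$, differentiating the kernel gives
\begin{equation}\label{strain}
\nabla\mathcal K\xi(0)=\Bigl(\iint k\,\xi^\vartheta\,dh\,dz\Bigr)\Sigma,\qquad k(x)=\frac{h^2z}{8|x|^3}.
\end{equation}
A \emph{profile} is a smooth field $\Xi$ of this type with compact support in $\{hz\neq0\}$. After the deformation $e^{\theta\Sigma}$, it produces the strain
\[
\GG_\Xi(\theta)=\iint k(e^{\theta\Sigma}x)\,\Xi^\vartheta\,dh\,dz.
\]

\begin{lemma}\label{profile}
For every $G\in C_c(\R)$ and $\eta>0$ there is a profile $\Xi$ with $|\GG_\Xi(\theta)-G(\theta)|\leq\eta e^{-\theta}$ for all $\theta\in\R$.
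\end{lemma}
\begin{proof}
The functions $e^\theta\GG_\Xi$ form a subspace of $C_0(\R)$. Concentrating $\Xi$ at the points $(h,z)=(1,\pm e^{3a})$, $a\in\R$, we see that its closure contains all translates of $k_0(\theta)=e^{4\theta}(1+e^{6\theta})^{-3/2}$. As $k_0$ decays exponentially, its Fourier transform is analytic and has only isolated zeros. A finite measure that annihilates all these translates therefore has zero Fourier transform. By the Hahn-Banach theorem the subspace is dense.
\end{proof}

\subsection*{Choice of the data.}
We superpose layers indexed by $\rho\geq0$, whose size decreases as $\rho$ grows. We first prescribe the strain $g(t,\rho)$ that each layer should produce. Fix a smooth function $\chi:\R_+\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $\ep<\frac12$ put
\[
g(t,\rho)=\begin{cases}10&\text{if }\rho\leq\ep,\\ 10\chi(t\rho)\chi(t)&\text{if }\rho>\ep,\end{cases}\qquad s(t,\rho)=\int_0^\rho g\,d\rho',\qquad\theta(t,\rho)=\int_0^ts\,dt'.
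\]
We use the weight $\beta(t,\rho)=\frac{1+\rho}{1+t\rho}$, which satisfies $1\leq\beta\leq\min(1+\rho,1/t)$. Then
\begin{equation}\label{sprop}
0\leq s\leq20\beta,\qquad s(1,\rho)\leq10\ep,\qquad s(t,\rho)\geq\frac5t\quad\text{if }\ \frac1{2\rho}\leq t\leq\frac12.
\end{equation}

We can write $g(t,\rho)=G_\rho(\theta(t,\rho))$, where $G_\rho$ is Lipschitz and supported in $[-1,21]$. For $\rho\leq\ep$ we take a fixed function equal to $10$ on $[0,5]$. For $\ep<\rho<2$ we have $\partial_t\theta\geq10\ep$ and $\theta\leq20$, so we obtain functions $G_\rho$, continuous in $\rho$, with a Lipschitz constant $L_\ep$. For $\rho\geq2$ and $t\rho\leq1$ we have $g=10\chi(t\rho)$ and $\theta=\theta_*(t\rho)$, where $\theta_*'(x)=\frac{10}x\int_0^x\chi\in[5,10]$, while $g=0$ for $t\rho\geq1$. So for $\rho\geq2$ the function $G_\rho=G_*$ depends on neither $\rho$ nor $\ep$. Let $L_*\leq L_\ep$ be its Lipschitz constant.

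Set $\rho_*=1/\ep$. The construction has five more parameters. Two of them, $\eta_0$ (small) and then $\Lambda_0$ (large), are absolute constants. The others are chosen after $\ep$, in this order: $\eta_1\leq\eta_0$ small, $\Lambda_1\geq\Lambda_0$ large, and $\ell_0$ small.

Let $\eta(\rho)=\eta_1$ for $\rho\leq\rho_*$ and $\eta(\rho)=\eta_0$ for $\rho>\rho_*$. By Lemma \ref{profile} and the Arzel\`a-Ascoli theorem, there are profiles $\Xi_\rho$, measurable in $\rho$ and taking finitely many values, such that
\begin{equation}\label{approx}
|\GG_{\Xi_\rho}(\theta)-G_\rho(\theta)|\leq\eta(\rho)e^{-\theta}.
\end{equation}
For $\rho>\rho_*$ we use a single profile, which depends only on $\eta_0$. We write $M_\rho$ for any constant that depends only on $\eta_0$ when $\rho>\rho_*$, and only on $\ep,\eta_0,\eta_1$ when $\rho\leq\rho_*$. Constants $C'$ may depend on $\al,\nu,T,\ep,\eta_0,\eta_1$. Neither kind depends on $N,\Lambda_0,\Lambda_1$ or $\ell_0$.

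Starting from $\ell_0$, we define the scales $\ell_\rho$ by
\[
-(1+\rho)\frac d{d\rho}\log\ell_\rho=\begin{cases}\Lambda_1&\text{if }\rho<\rho_*+1,\\ \Lambda_0&\text{if }\rho>\rho_*+1.\end{cases}
\]
We take for $w(0)$ the field in $H^3\cap\VV$ determined by
\[
\xi(0)=\int_0^N\xi_\rho(0)\,d\rho,\qquad\xi_\rho(0,x)=\ell_\rho^{-2}\,\Xi_\rho(x/\ell_\rho).
\]
Lemma \ref{local} provides a local solution $w$. Let $\xi_\rho(t)$ be the push-forward of $\xi_\rho(0)$ by the flow of $w$, let $w_\rho=\mathcal K\xi_\rho$, and write
\[
\xi=\int_0^N\xi_\rho\,d\rho+\xi^\flat,\qquad w=\int_0^Nw_\rho\,d\rho+w^\flat.
\]
The true counterparts of $g,s,\theta$ are defined by
\[
\nabla w_\rho(t,0)=\hat g(t,\rho)\Sigma,\qquad\hat s=\int_0^\rho\hat g\,d\rho',\qquad\hat\theta=\int_0^t\hat s\,dt'.
\]
Finally, let $\rho(x)\in[0,N]$ solve $\ell_{\rho(x)}=|x|$, with $\rho(x)=0$ if $|x|\geq\ell_0$ and $\rho(x)=N$ if $|x|\leq\ell_N$. Then $\log(1+\rho(x))$ is a $\Lambda_0^{-1}$-Lipschitz function of $\log|x|$.

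We assume that on some interval $[0,t_1]\subset[0,1]$, for all $x\in\Om$ and $\rho\leq N$,
\begin{equation}\label{H}
|\nabla w(t,x)-s(t,\rho(x))\Sigma|\leq\tfrac12\beta(t,\rho(x)),\qquad|\hat s-s|\leq\tfrac12\beta,
\end{equation}
and we improve $\frac12$ to $\frac14$. At $t=0$ the flow is the identity and the estimates below do not use \eqref{H}. By continuity and Lemma \ref{local}, $w$ then exists and satisfies \eqref{H} on $[0,1]$.

\subsection*{Estimates of the trajectories.}
By \eqref{sprop} and \eqref{H}, $|\nabla w(t,x)|\leq41\beta(t,\rho(x))$. For $|x'|\leq|x|$ we have $\beta(t,\rho(x'))\leq\beta(t,\rho(x))(|x|/|x'|)^{1/\Lambda_0}$. Integrating along a ray gives $|w(t,x)|\leq C|x|\beta(t,\rho(x))$. Also $w^h/h=e_\vartheta\cdot(\nabla w)e_\vartheta$. Along any trajectory we therefore have
\begin{equation}\label{traj}
\Bigl|\frac d{dt}\log|x|\Bigr|\leq C\beta(t,\rho(x)),\qquad\frac d{dt}\log h\leq-s(t,\rho(x))+\frac12\beta(t,\rho(x))\leq\frac1{2t}.
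\end{equation}

Consider a trajectory starting in the support of $\xi_\rho(0)$, and put $Q(t)=1+\rho(x(t))$ and $Q_0=1+\rho$. Since $|\log(|x(0)|/\ell_\rho)|\leq M_\rho$, we have $Q_0/2\leq Q(0)\leq2Q_0$ if $\Lambda_0$ and $\Lambda_1$ are large. By \eqref{traj}, $|Q'|\leq C\Lambda_0^{-1}Q\min(Q,1/t)$. For large $\Lambda_0$ this gives
\[
\tfrac13Q_0\leq Q(t)\leq3Q_0\quad\text{if }tQ_0\leq1,\qquad tQ(t)\geq\tfrac13(tQ_0)^{1/2}\quad\text{if }tQ_0\geq1.
\]
In particular $t\rho(x(t))\geq\frac12$ when $9/Q_0\leq t\leq\frac12$. By \eqref{sprop}, the integrals along the trajectory satisfy
\begin{equation}\label{ints}
\int_0^t\beta\leq3+\log(1+t\rho),\qquad\int_0^ts\geq5\log(1+t\rho)-C.
\end{equation}
Inserting this in \eqref{traj}, we obtain, for an absolute $c\in(0,1]$,
\begin{equation}\label{position}
|x(t)|\leq M_\rho\ell_\rho(1+t\rho)^{1/c},\qquad h(t)\leq C(1+t\rho)^{-4}h(0).
\end{equation}
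We require $\Lambda_0\geq6/c$. Then all layers stay in the ball $|x|\leq C'\ell_0\leq\frac12$.

\subsection*{Estimates of the velocity.}
By \eqref{position}, $|\xi_\rho(t)|\leq M_\rho\ell_\rho^{-2}(1+t\rho)^{-4}$. The support of $\xi_\rho(t)$ has measure at most $M_\rho\ell_\rho^3$. Hence
\begin{equation}\label{wrho}
\nl\infty{\nabla^jw_\rho(t)}\leq M_\rho\ell_\rho^{1-j}(1+t\rho)^{-4},\qquad j=0,1,2.
\end{equation}
We deduce that
\begin{equation}\label{loc}
\bigl|\nabla w_\rho(t,x)-\one_{|x|<\ell_\rho}\hat g(t,\rho)\Sigma\bigr|\leq M_\rho(1+t\rho)^{-3}\min\Bigl(\frac{|x|}{\ell_\rho},\frac{\ell_\rho}{|x|}\Bigr)^c.
\end{equation}
Indeed, for $|x|<\ell_\rho$ we use \eqref{wrho} with $j=2$. If $|x|$ lies between $\ell_\rho$ and twice the radius in \eqref{position}, we use $j=1$ and $(1+t\rho)^{-1}\leq M_\rho(\ell_\rho/|x|)^c$. Further out, $|\nabla w_\rho|\leq C\nl1{\xi_\rho}/|x|$.

Next we bound the remainder. The field $w^\flat$ is divergence free, and
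\[
\curl(w^\flat-\al\Delta w^\flat)=\al\xi^\flat-\int_0^N\curl w_\rho\,d\rho,\qquad w^\flat|_{\partial\Om}=-\int_0^Nw_\rho\,d\rho.
\]
The norms of $w_\rho$ in $H^1(\Om)$ and in $C^3(\partial\Om)$ are at most $C\nl1{\xi_\rho}\leq M_\rho\ell_\rho$. In the ball, a divergence free $L^2$ field is the curl of an $H^1$ field, and a curl free field is a gradient. So Stokes regularity gives $\nh3{w^\flat}\leq C'(\ell_0+\nl2{\xi^\flat})$. Since $\xi^\flat(0)=0$, we get $\nh1{w(0)}\leq C'\ell_0$, and the energy identity extends this bound to all $t$. By \eqref{xieq} and the last inequality in \eqref{traj},
\[
\nl2{\xi^\flat(t)}\leq C'\int_0^t(t/t')^{1/2}\nh1{w(t')}\,dt'\leq C'\ell_0.
\]
Therefore
\begin{equation}\label{rem}
\nh3{w^\flat(t)}\leq C'\ell_0.
\end{equation}

With the constants $M_{\rho'}$ of \eqref{wrho} and \eqref{loc}, define
\[
\gamma(\rho)=\frac1{1+\rho}\int_0^\infty M_{\rho'}\min\Bigl(\frac{\ell_\rho}{\ell_{\rho'}},\frac{\ell_{\rho'}}{\ell_\rho}\Bigr)^{c/2}d\rho'.
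\]
For $\rho'<\rho$ we have $\frac{1+t\rho}{1+t\rho'}\leq\frac{1+\rho}{1+\rho'}\leq(\ell_{\rho'}/\ell_\rho)^{c/6}$. Integrating \eqref{loc} over the layers thus gives
\begin{equation}\label{pointwise}
|\nabla w(t,x)-\hat s(t,\rho)\Sigma|\leq\gamma(\rho)\frac{1+\rho}{(1+t\rho)^3}+C'\ell_0,\qquad\rho=\rho(x).
\end{equation}

The function $\gamma$ can be made small. The range $\rho'<\rho_*+1$ contributes at most $C'/\Lambda_1$, as one sees by taking $\log\ell_{\rho'}$ as the variable. The range $\rho'>\rho_*+1$ contributes at most $C(\eta_0)/\Lambda_0$. If $\rho\leq\rho_*$, this second contribution also tends to $0$ as $\Lambda_1\to\infty$, because it contains the factor $(\ell_{\rho_*+1}/\ell_{\rho_*})^{c/2}$. Consequently, for any prescribed constants $M_\rho$, we can choose $\Lambda_0$ independently of $\ep$, and then $\Lambda_1$ and $\ell_0$, so that
\begin{equation}\label{gamma}
\gamma(\rho)+C'\ell_0\leq1/M_\rho\qquad\text{for all }\rho\geq0.
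\end{equation}

\subsection*{Estimates of the strain.}
The bounds \eqref{ints} also hold at fixed $\rho$. With the second half of \eqref{H} they give
\begin{equation}\label{thetahat}
\hat\theta\geq4\log(1+t\rho)-C,\qquad\int_0^t|\hat s|\,dt'\leq C+C\log(1+t\rho).
\end{equation}
So there is an absolute $X_*$ such that $G_\rho(\hat\theta)=G_\rho(\theta)=0$ for $t\rho\geq X_*$. We take $\ep\leq1/X_*$. We claim that
\begin{equation}\label{key}
|\hat g(t,\rho)-G_\rho(\hat\theta(t,\rho))|\leq C\eta(\rho)(1+t\rho)^{-2}.
\end{equation}

By \eqref{wrho}, this holds for $t\rho\geq X_\rho$, where $X_\rho\geq X_*$ is a constant of type $M_\rho$. Suppose now that $t\rho\leq X_\rho$. By \eqref{position}, the layer $\rho$ stays in $|x|\leq M_\rho\ell_\rho$ up to time $t$. On this ball we apply \eqref{wrho} with $j=2$ to the layers $\rho'<\rho$, and with $j=0$ to the layers $\rho'>\rho$. Together with \eqref{rem}, this gives
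\[
|w(t',x)-\hat s(t',\rho)\Sigma x|\leq M_\rho\ell_\rho(1+\rho)\bigl(\gamma(\rho)+C'\ell_0\bigr),\qquad t'\leq t.
\]
Since $t(1+\rho)\leq1+X_\rho$, Gronwall's lemma and \eqref{thetahat} yield
\[
|x(t)-e^{\hat\theta\Sigma}x(0)|\leq M_\rho\ell_\rho\bigl(\gamma(\rho)+C'\ell_0\bigr),\qquad|e^{\hat\theta\Sigma}x(0)|\geq\ell_\rho/M_\rho.
\]
By \eqref{strain}, $\hat g$ is the integral of $k(x(t))$ against the initial measure $\xi_\rho^\vartheta(0)\,dh\,dz$. As $|k(x)-k(x')|\leq C|x-x'|/|x'|$, we find
\[
|\hat g-\GG_{\Xi_\rho}(\hat\theta)|\leq M_\rho\bigl(\gamma(\rho)+C'\ell_0\bigr)\leq\eta(\rho)(1+X_\rho)^{-2},
\]
where the last step uses \eqref{gamma}. Now \eqref{key} follows from \eqref{approx} and \eqref{thetahat}.

Let $R=|\hat s-s|$. Since $g=G_\rho(\theta)$, estimate \eqref{key} implies
\begin{equation}\label{volterra}
R(t,\rho)\leq C\int_0^\rho\frac{\eta(\rho')\,d\rho'}{(1+t\rho')^2}+\int_0^{\min(\rho,X_*/t)}\operatorname{Lip}(G_{\rho'})\int_0^tR(t',\rho')\,dt'd\rho'.
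\end{equation}
By iteration, a bounded nonnegative function with $R\leq a\rho+L\int_0^\rho\int_0^tR$ satisfies $R\leq a\rho e^{Lt\rho}$. For $\rho\leq\rho_*$ we deduce that $R\leq C\eta_1\rho_*e^{L_\ep\rho_*}$, and we choose $\eta_1$ so that
\begin{equation}\label{outer}
R\leq\min(\ep,\eta_0/L_\ep)\qquad\text{for }\rho\leq\rho_*.
\end{equation}
The range $\rho'\leq2$ then contributes at most $\eta_0\min(\rho,2)$ to the last term of \eqref{volterra}. Hence, for all $\rho$,
\[
R(t,\rho)\leq C\eta_0\frac\rho{1+t\rho}+L_*\int_0^{\min(\rho,X_*/t)}\int_0^tR.
\]
It follows that $R\leq C\eta_0\rho e^{L_*X_*}$ for $t\rho\leq X_*$. Inserting this in the integral, we get $R\leq C\eta_0\beta$ everywhere, with an absolute constant. We fix $\eta_0$ so that $R\leq\beta/16$. By \eqref{pointwise} and \eqref{gamma}, both inequalities in \eqref{H} now hold with $\frac14$ in place of $\frac12$. Thus $w$ exists on $[0,1]$, and all the estimates above hold there.

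\subsection*{End of the proof.}
Property (b) follows from \eqref{H} and \eqref{sprop}.

For (c), define $r$ by $1-3/r=1/\Lambda_0$. The Hardy-Littlewood-Sobolev inequality gives
\[
\nl r{\nabla^2w_\rho(t)}\leq C\nl{3r/(3+r)}{\xi_\rho(t)}\leq M_\rho\ell_\rho^{-1/\Lambda_0}(1+t\rho)^{-4}.
\]
For large $\rho$, $\ell_\rho^{-1/\Lambda_0}$ is proportional to $1+\rho$. So the right-hand side is integrable over $\R_+$, uniformly for $t\geq t_0$. With \eqref{rem}, this proves (c).

It remains to prove (a). By \eqref{sprop} and \eqref{outer}, $|\hat s(1,\rho)|\leq11\ep$ for $\rho\leq\rho_*$. For $\rho>\rho_*\geq X_*$, \eqref{key} gives $|\hat g(1,\rho)|\leq C(1+\rho)^{-2}$. Hence $|\hat s(1,\rho)|\leq C\ep$ for all $\rho$. In \eqref{gamma} we may require $M_\rho\geq1/\ep$ for $\rho\leq\rho_*$. Then \eqref{pointwise} yields $\lip{w(1)}\leq C\ep$.

Finally, $\nabla^2\mathcal K$ maps $L^{3/2,q}$ to $L^{3,q}$, and $\nl{3/2,1}{\xi_\rho(1)}\leq M_\rho(1+\rho)^{-4}$. The layers $\rho>\rho_*$ therefore contribute at most $C\ep^3$ to $\nl{3,q}{\nabla^2w(1)}$, while $w^\flat$ contributes at most $C'\ell_0$. Let $\zeta$ be the integral of $\xi_\rho(1)$ over the layers $\rho\leq\rho_*$. Then $\nl{3/2,1}\zeta\leq C'$. For a given point $x$, the set of $\rho\leq\rho_*$ with $\xi_\rho(0,x)\neq0$ has measure at most $C'/\Lambda_1$. So \eqref{position} gives $|\zeta(\phi_{1,0}(x))|\leq C'\Lambda_1^{-1}|x|^{-2}$, where $\phi$ is the flow of $w$. It follows that
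\[
\nl{3/2,q}\zeta\leq C\nl{3/2,1}\zeta^{1/q}\nl{3/2,\infty}\zeta^{1-1/q}\leq C'\Lambda_1^{-(1-1/q)}\leq\ep
\]
for $\Lambda_1$ large, because $q>1$. This proves (a), and with it Theorem \ref{blow}.

\end{document}
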